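\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\CSI}{C_{\rm CSI}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{lemmaA1}{Lemma A.1}

\title{On the Optimal Secrecy Throughput of Gaussian Block-Fading Channels with Hybrid-ARQ Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the largest secrecy throughput of a Gaussian block-fading wire-tap channel whose transmitter has no channel state information and receives $q$ public feedback bits after each block. Hybrid automatic retransmission request (HARQ) protocols correspond to $q=1$. For arbitrary independent fading laws with finite means, a single-letter quantity $\Phi(P,q)$ is shown to bound the throughput of every protocol at power $P$. The bound is attained in three settings: for messages without feedback, at every power; for secret keys with a forward public channel, at every power and every $q$; and for messages with no additional channel, for every $q$, in the limit of high power. Under Rayleigh fading the gap in the last setting is $O(\sqrt{\ln P/P})$, the bound lies strictly below the capacity with transmitter state information, and one feedback bit strictly improves on the incremental redundancy throughput of Tang, Liu, Spasojevi\'c and Poor at every power. An example shows that, with feedback and at finite power, the message capacity can be smaller than $\Phi(P,q)$. Its exact value in that regime is left open.
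\end{abstract}

\section{Introduction}

A retransmission helps the intended receiver of a packet, but it also helps an eavesdropper. Tang, Liu, Spasojevi\'c and Poor \cite{Tang} quantified this tension by combining Wyner codes \cite{Wyner,CK} with HARQ. Let $h$ and $g$ be the power gains of the main and eavesdropper channels, and let $C(x)=\frac12\ln(1+x)$. Their asymptotic result \cite[Theorem~3]{Tang} is that, as the permitted number of transmissions grows, the secrecy throughput of incremental redundancy (INR) tends to
\begin{equation}\label{eq:inr}
\E\,C(Ph)-\E\,C(Pg).
\end{equation}
This rate can also be reached without feedback, and it vanishes when the two channels have the same statistics. One would like to know how much the feedback is really worth.

Several later works give better protocols. Tomasin and Laurenti \cite{Tomasin} and Le Treust, Szczecinski and Labeau \cite{LeTreust} add new dummy randomness in each round and improve the outage performance. Abdallah \emph{et al.} \cite{Abdallah} extract a key from the acknowledged packets, and the layered key scheme of \cite{TangBC} feeds back the index of a decoded layer. For messages, Rezki, Khisti and Alouini \cite{Rezki} gave an ARQ lower bound, which Basciftci \emph{et al.} \cite{Basciftci} improved by maximal-ratio combining. The best upper bound known to us is
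\begin{equation}\label{eq:csi}
\CSI(P)=\E\,[C(Ph)-C(Pg)]^+,
\end{equation}
the constant-power capacity when the transmitter has channel state information (CSI) \cite{Gopala}. It does not depend on the amount of feedback. Czap \emph{et al.} \cite{Czap} found the exact capacity for packet erasure channels with state feedback. For Gaussian fading there is a gap even without feedback: the bounds of \cite[Theorem~1]{Basciftci} do not meet in general, exact results require conditions such as an ordering of the fading laws \cite{LinLin,LinJ}, and artificial noise can help \cite{Li}.

In this paper, we allow $q$ bits of feedback per block, put no restriction on what they mean, and identify the quantity that replaces both (\ref{eq:inr}) and (\ref{eq:csi}):
\begin{equation}\label{eq:main}
\Phi(P,q)=\sup_{T:\,I(h;T)\le q\ln2}\ \frac12\,\E\int_{1/P}^\infty\ \max_{0\le\alpha\le\beta\le\infty}\int_\alpha^\beta\frac{\Pr(h>s\mid T)-\Pr(g>s)}{(s+\theta)^2}\,ds\,d\theta .
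\end{equation}
No protocol exceeds $\Phi(P,q)$ (Theorem~\ref{thm:conv}). It equals the secrecy capacity for $q=0$, and the secret-key capacity with a forward public channel for every $q$ (Theorem~\ref{thm:exact}). Its limit as $P\to\infty$ is the exact high-power secrecy capacity for every $q$, in particular for the one-bit model of \cite{Tang} (Theorem~\ref{thm:high}). At finite power, one bit always gives a strict gain under Rayleigh fading (Theorem~\ref{thm:ack}). It is natural to conjecture that $\Phi(P,q)$ is the message capacity for all $P$ and $q$. We show that this is false (Proposition~\ref{prop:onoff}).

The converse uses the telescoping identity of \cite{CK}, the relation between mutual information and minimum mean-square error (MMSE) \cite{GSV}, and the single-crossing property of the MMSE \cite{GWSV}. MMSE curves of superposition codes and wire-tap codes were studied in \cite{BS,BSPS}, and our layered codes have curves of the staircase type found in \cite{BS}. We handle the dependence created by feedback with a transportation inequality, in the spirit of \cite{PW}. The protocol combines one-way key agreement \cite{AC} with key-assisted wire-tap coding \cite{Yamamoto}. Carrying the public discussion over the fading channel itself at high power was done, for a different model, in \cite{Khisti}.

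Section~\ref{sec:model} describes the model and the codes. The upper bound is in Section~\ref{sec:upper}, and the protocol is in Section~\ref{sec:harq}. Section~\ref{sec:thru} treats finite power, Section~\ref{sec:high} treats high power, and Section~\ref{sec:num} gives numerical values. Section~\ref{sec:concl} lists open problems. The longer proofs are in the appendices.

\section{System Model and Preliminaries}\label{sec:model}

\subsection{System Model}

The transmitter (Alice) sends $n$ blocks $X_i\in\mathbb R^N$. The legitimate receiver (Bob) and the eavesdropper (Eve) observe
\[
Y_i=\sqrt{h_i}\,X_i+B_i\qquad\text{and}\qquad Z_i=\sqrt{g_i}\,X_i+B_i',\qquad i=1,\dots,n .
\]
The noise vectors are $\mathcal N(0,I_N)$, and the gains are copies of nonnegative variables $h$ and $g$ with finite means. All noises and gains are independent. Bob knows $h_i$, and Eve knows $h_i$ and $g_i$. As in \cite{Tang}, power is not traded between blocks; we require $\|X_i\|^2\le NP$ for every $i$. Rates are in nats per real symbol. Rayleigh fading means that $h$ and $g$ are exponential.

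\subsection{Secure Feedback Protocols}

Fix $q\ge0$. After block $i$, Bob publishes a string $F_i$ of $\lfloor iq\rfloor-\lfloor(i-1)q\rfloor$ bits. It may depend on everything he has seen and on his private randomness. Alice's input $X_i$ is a function of her private variable $\Omega$ and of $F^{i-1}$. At the end, Bob estimates a variable $W\in\Wc$ with error probability $P_e$. We consider two problems.

\subsubsection{Messages} Here $W$ is a uniform message, which is part of $\Omega$. This is the setting of \cite{Tang} when $q=1$.

\subsubsection{Keys with a forward public channel} Here $W$ is any function of $(\Omega,F^n)$. After block $i$, Alice may also publish a finite-valued function $\Pi_i$ of $(\Omega,F^i)$, of any size.

Eve's view is $\mathsf V=(Z^n,g^n,h^n,F^n,\Pi^n)$, with $\Pi^n$ empty in the first problem. A rate $R$ is achievable if there are protocols with $N\to\infty$, and $n$ unrestricted, such that
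\[
\liminf\frac{\ln|\Wc|}{nN}\ge R,\qquad P_e\to0,\qquad \frac{\ln|\Wc|-H(W|\mathsf V)}{nN}\to0 .
\]
The last condition is the equivocation criterion of \cite{Tang}. We write $C_s(P,q)$ and $C_k(P,q)$ for the suprema of achievable rates in the two problems. Clearly $C_s\le C_k$.

\subsection{Layered Wyner Codes}

Fix a grid $1/P<\theta_0<\theta_1<\dots<\theta_L<\infty$. For $k=1,\dots,L$, put
\[
\kappa_k(s)=\frac12\Bigl(\frac1{s+\theta_{k-1}}-\frac1{s+\theta_k}\Bigr),\qquad
I_k(s)=\int_0^s\kappa_k=\frac12\ln\frac{1+s/\theta_{k-1}}{1+s/\theta_k}.
\]
Layer $k$ has a codebook of independent $\mathcal N(0,(\theta_{k-1}^{-1}-\theta_k^{-1})I_N)$ words, indexed by strings of $\lfloor NI_k(\infty)/\ln2\rfloor$ bits. Let $\Cc$ denote the $L$ codebooks. Given uniform independent indices, the input $X$ is the sum of the $L$ selected words and of independent $\mathcal N(0,\theta_L^{-1}I_N)$ noise. It is replaced by $0$ if this sum violates the power constraint.

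A \emph{threshold vector} is a sequence $\sigma$ with $0\le\sigma_1\le\dots\le\sigma_L\le\infty$; such vectors are compared coordinatewise. Let $D^\sigma$ consist of the first $\lfloor NI_k(\sigma_k)/\ln2\rfloor$ bits of the index of each layer $k$, and let $\bar D^\sigma$ consist of all other bits. Define
\[
\Lambda_\sigma(s)=\sum_{k=1}^L I_k(\min\{s,\sigma_k\}).
\]

\begin{lemma}\label{lem:code}
For every threshold vector $\sigma$ and every $s\ge0$,
\[
\lim_{N\to\infty}\frac1N I(D^\sigma;\sqrt s\,X+B\mid\bar D^\sigma,\Cc)=\Lambda_\sigma(s).
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:lemmas}.
\end{IEEEproof}

\section{Secure Gain Intervals and an Upper Bound}\label{sec:upper}

Let $T$ be a finite-valued random variable, jointly distributed with $h$ and independent of $g$. It stands for what the feedback reveals about one fading state. For each value $t$, let
\[
w_t(s)=\Pr(h>s\mid T=t)-\Pr(g>s),\qquad
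\Gamma_t(\theta)=\max_{0\le\alpha\le\beta\le\infty}\int_\alpha^\beta\frac{w_t(s)}{(s+\theta)^2}\,ds\ \ge0 .
\]
Thus the layer at level $\theta$ earns secrecy on one interval of gains. For $0\le a<b\le\infty$, define
\begin{equation}\label{eq:phiab}
\Phi_{a,b}(q)=\sup_{T:\,I(h;T)\le q\ln2}\ \frac12\,\E\int_a^b\Gamma_T(\theta)\,d\theta .
\end{equation}
Then (\ref{eq:main}) reads $\Phi(P,q)=\Phi_{1/P,\infty}(q)$, and we allow $P=\infty$. By time sharing, $\Phi$ is concave and nondecreasing in $q$. For $q=0$ we may take $T$ constant. For $q>0$ we may require $I(h;T)<q\ln2$, since erasing $T$ with a small probability loses at most that fraction of the objective.

\begin{theorem}\label{thm:conv}
For each $\epsilon>0$ there is a constant $c$, depending only on $\epsilon$, $P$, $q$ and the law of $h$, such that every protocol for either problem satisfies
\[
H(W|\mathsf V)\le nN\Bigl(\Phi(P,q)+\epsilon+\frac c{\sqrt N}\Bigr)+\ln2+P_e\ln|\Wc| .
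\]
Consequently, $C_s(P,q)\le C_k(P,q)\le\Phi(P,q)$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:conv}.
\end{IEEEproof}

To compare this with (\ref{eq:csi}), write $\CSI(P)=\frac12\int_0^\infty\Pr(g\le s<h)(s+1/P)^{-1}ds$, which also makes sense for $P=\infty$.

\begin{proposition}\label{prop:csi}
For $0<P\le\infty$, we have $\Phi(P,q)\le\CSI(P)$ and $\lim_{q\to\infty}\Phi(P,q)=\CSI(P)$. Under Rayleigh fading,
\begin{equation}\label{eq:gap}
\Phi(P,q)\le\CSI(P)-\frac{e^{\mathsf h(\psi(h))}}{4e}\,2^{-q},\qquad
\psi(s)=\int_0^s\frac{\min\{\Pr(g>u),\Pr(g\le u)\}}{u+1/P}\,du,
\end{equation}
where the differential entropy $\mathsf h(\psi(h))$ is finite.
\end{proposition}
\begin{IEEEproof}
Replacing $w_t$ by $w_t^+$ and integrating over $\theta$ gives
\begin{equation}\label{eq:plus}
\int_{1/P}^\infty\Gamma_t(\theta)\,d\theta\le\int_0^\infty\frac{w_t(s)^+}{s+1/P}\,ds .
\end{equation}
With $x=\Pr(h>s\mid T)$ and $y=\Pr(g>s)$,
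\[
x(1-y)-(x-y)^+=\min\{x(1-y),\,y(1-x)\}\ge\min\{x,1-x\}\min\{y,1-y\}\ge0 .
\]
Since $\E\,x(1-y)=\Pr(g\le s<h)$, the first claim follows. For the limit, let $T$ be $h$ rounded down to a finite grid, and use the interval $[0,T]$. This gives $\frac12\int\Pr(g\le s<T)(s+1/P)^{-1}ds$, which tends to $\CSI(P)$ as the grid is refined and extended.

The same inequality shows that the objective for $T$ is below $\CSI(P)$ by at least
\[
\tfrac12\,\E\int\min\{x,1-x\}\,d\psi=\tfrac12\,\E|\psi(h)-m_T|,
\]
where $m_T$ is a conditional median of $\psi(h)$. The Laplace law maximizes entropy for a given absolute moment, so
$\ln(2e\,\E|\psi(h)-m_T|)\ge\mathsf h(\psi(h)|T)\ge\mathsf h(\psi(h))-q\ln2$.
Finally, $\mathsf h(\psi(h))=\mathsf h(h)+\E\ln\psi'(h)$ is finite for exponential gains.
\end{IEEEproof}

\section{Secure HARQ with Layered Wyner Codes}\label{sec:harq}

Lemma~\ref{lem:code} needs ordered thresholds, whereas $\Gamma_t(\theta)$ is maximized separately for each $\theta$. The next lemma shows that the ordering costs nothing.

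\begin{lemma}\label{lem:mono}
Let $0<a<b<\infty$ and $\epsilon>0$. There is a grid $a=\theta_0<\dots<\theta_L=b$ such that, for every $T$ and every value $t$, some threshold vectors $\alpha^t\le\beta^t$ satisfy
\[
\sum_{k=1}^L\int_{\alpha^t_k}^{\beta^t_k}w_t\,\kappa_k\,ds\ \ge\ \frac12\int_a^b\Gamma_t(\theta)\,d\theta-\epsilon .
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:lemmas}.
\end{IEEEproof}

We now describe the protocol. Choose threshold vectors $\delta\le\mu$. In each block, the bits $D^\delta$ are fresh private randomness, the bits $M=D^\mu\setminus D^\delta$ carry a symbol of an outer code, and the bits $\bar D^\mu$ are public. Bob uses the feedback to give Alice a description $T$ of the gain. For each value $t$, choose threshold vectors $\alpha^t\le\beta^t\le\delta$. Having learned $T$, Alice selects the bits
\begin{equation}\label{eq:UV}
U=D^\delta\setminus D^{\alpha^T}\qquad\text{and}\qquad V=D^\delta\setminus D^{\beta^T}\subseteq U .
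\end{equation}
In later blocks she sends just enough redundancy for Bob to recover $U$. The part $V$ is conceded to Eve, and the rest yields a key that encrypts later data. The rates of the main link, the eavesdropper's link, the redundancy and the key are
\begin{align*}
R_m&=\E[\Lambda_\mu(h)-\Lambda_\delta(h)], &
R_h&=\E[\Lambda_\delta(\infty)-\Lambda_\delta(h)-\Lambda_{\alpha^T}(\infty)+\Lambda_{\alpha^T}(h)],\\
R_e&=\E[\Lambda_\mu(g)-\Lambda_\delta(g)], &
R_k&=\E\sum_{k=1}^L\int_{\alpha_k^T}^{\beta_k^T}w_T\,\kappa_k\,ds .
\end{align*}

\begin{theorem}\label{thm:prot}
Suppose that $I(h;T)<q\ln2$, or that $T$ is a function of $h$ with at most $2^{\lfloor q\rfloor}$ values. Suppose also that $R_k\ge0$. Then
\begin{enumerate}
\item[(a)] $C_k(P,q)\ge R_k$;
\item[(b)] $C_s(P,q)\ge\min\{R_m-R_h,\ R_k\}$;
\item[(c)] if $R_h=0$, then $C_s(P,q)\ge\min\{R_m,\ R_k+(R_m-R_e)^+\}$.
\end{enumerate}
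\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:prot}.
\end{IEEEproof}

\section{Secrecy Throughput at Finite Power}\label{sec:thru}

\subsection{Exact Results}

\begin{theorem}\label{thm:exact}
For all fading laws, all $0<P<\infty$ and all $q\ge0$,
\[
C_k(P,q)=\Phi(P,q).
\]
Without feedback the forward public channel is not needed:
\begin{equation}\label{eq:nofb}
C_s(P,0)=\frac12\int_{1/P}^\infty\ \max_{0\le\alpha\le\beta\le\infty}\int_\alpha^\beta\frac{\Pr(h>s)-\Pr(g>s)}{(s+\theta)^2}\,ds\,d\theta .
\end{equation}
\end{theorem}
\begin{IEEEproof}
Theorem~\ref{thm:conv} gives both upper bounds. Fix $1/P<a<b<\infty$, and take the grid and thresholds of Lemma~\ref{lem:mono}. With $\delta=\mu=(\infty,\dots,\infty)$, Theorem~\ref{thm:prot}(a) gives $C_k(P,q)\ge\Phi_{a,b}(q)$.

For $q=0$, let $T$ be constant and let $\alpha\le\beta$ be the vectors given by Lemma~\ref{lem:mono}. Take $\delta=\alpha$ and $\mu=\beta$, and leave $U$ and $V$ empty. Then $R_h=R_k=0$ and $R_m-R_e=\sum_k\int_{\alpha_k}^{\beta_k}w_T\kappa_k$. Theorem~\ref{thm:prot}(c) gives $C_s(P,0)\ge\Phi_{a,b}(0)$.

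In both cases, let $a\downarrow1/P$ and $b\uparrow\infty$, and use monotone convergence.
\end{IEEEproof}

Choosing $[\alpha,\beta]=[0,\infty]$ for all $\theta$ in (\ref{eq:nofb}) gives the INR throughput (\ref{eq:inr}). The relaxation (\ref{eq:plus}) gives the upper bound of \cite[Theorem~1]{Basciftci} without jamming. That bound is therefore tight exactly when $\Pr(h>s)-\Pr(g>s)$ never has the sign pattern $+,-,+$. Under Rayleigh fading this function has one sign, and we recover the known value $C_s(P,0)=[\E\,C(Ph)-\E\,C(Pg)]^+$ \cite{LinLin}.

\subsection{The Gain from One Acknowledgement Bit}

The next protocol uses only the bit that says whether $h_i>\tau$. The dummy randomness of the acknowledged blocks is recycled as a key.

\begin{theorem}\label{thm:ack}
Let $\tau>0$, $f=C(P\tau)$, $u=C(Ph)$ and $v=C(Pg)$. Then
\begin{equation}\label{eq:ack}
C_s(P,1)\ge\min\Bigl\{\E[u-f]^+,\ \ \Pr(h>\tau)\,\E[f-v]^++\bigl(\E[u-f]^+-\E[v-f]^+\bigr)^+\Bigr\}.
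\end{equation}
Under Rayleigh fading, for all mean gains and all $0<P<\infty$,
\[
C_s(P,1)>[\E\,C(Ph)-\E\,C(Pg)]^+ .
\]
\end{theorem}
\begin{IEEEproof}
Take $L=1$, $\mu=\infty$, $\delta=\tau$ and $T=\mathbf 1\{h>\tau\}$. Use $(\alpha,\beta)=(0,\tau)$ when $T=1$ and $(\tau,\tau)$ when $T=0$. Then $R_h=0$. As $\theta_0\downarrow1/P$ and $\theta_1\uparrow\infty$, we have $I_1(s)\to C(Ps)$, and Theorem~\ref{thm:prot}(c) gives (\ref{eq:ack}).

Under Rayleigh fading the right side of (\ref{eq:ack}) is positive, which settles the case $\E u\le\E v$. Otherwise let $\tau\to0$. The first term of the minimum tends to $\E u>\E u-\E v$. The second is at least
\[
\E u-\E v+\Pr(h\le\tau)\bigl(\E\min\{v,f\}-\E[u\mid h\le\tau]\bigr).
\]
Here $\E\min\{v,f\}\sim f$. Also $\E[u\mid h\le\tau]\sim f/2$, because $u$ has a positive continuous density at $0$. Thus both terms exceed $\E u-\E v$ for small $\tau$.
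\end{IEEEproof}

\subsection{A Gap Between Messages and Keys}

The two capacities need not agree when $q>0$. The following example adapts the erasure-channel converse of Czap \emph{et al.} \cite{Czap} to Gaussian noise.

\begin{proposition}\label{prop:onoff}
Let $h$ and $g$ be uniform on $\{0,1\}$. Then $\Phi(P,1)=\frac14C(P)$, while $C_s(P,q)\le\frac3{14}C(P)+\frac5{28}\ln2$ for every $q$. In particular, $C_s(P,1)<\Phi(P,1)$ for $P>1023$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:onoff}.
\end{IEEEproof}

\section{Asymptotic Analysis}\label{sec:high}

At high power, a single coarse layer can carry all the redundancy and all the ciphertext. This makes the forward public channel unnecessary.

\begin{theorem}\label{thm:high}
For all fading laws, all $q\ge0$ and all $1/P<a<b<\infty$,
\begin{equation}\label{eq:finite}
C_s(P,q)\ge\min\Bigl\{\Phi_{a,b}(q),\ \frac12\,\E\ln\frac{a(1+Ph)}{b+h}\Bigr\}.
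\end{equation}
Consequently,
\begin{equation}\label{eq:limit}
\lim_{P\to\infty}C_s(P,q)=\Phi(\infty,q)\in[0,\infty].
\end{equation}
Suppose in addition that $\E\ln(1+1/h)<\infty$ and $\Pr(g\le s)\le c_0s$ for all $s\ge0$, as is true under Rayleigh fading. Then the limit is finite and, uniformly in $q$,
\[
0\le\Phi(\infty,q)-C_s(P,q)=O\bigl(\sqrt{\ln P/P}\,\bigr).
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:high}.
\end{IEEEproof}

Together with Proposition~\ref{prop:csi}, this describes the value of feedback under Rayleigh fading at high power. Feedback that arrives after the block approaches the performance of CSI known before the block as $q\to\infty$, but it falls strictly short for every finite $q$.

\section{Numerical Results}\label{sec:num}

Let $h$ and $g$ be exponential with mean $1$, and let $q=1$ and $P\to\infty$. Write $\gamma$ for Euler's constant, so that $\E\ln g=-\gamma$. Take $T=\mathbf 1\{h>e^{-\gamma}\}$, with the interval $[0,\infty]$ when $T=1$ and an empty interval otherwise. This gives
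\[
\Phi(\infty,1)\ge\frac12\,\E[\ln h+\gamma]^+=\frac12\int_{e^{-\gamma}}^\infty\frac{e^{-s}}s\,ds .
\]
In the other direction, $\CSI(\infty)=\frac12\ln2$ and $\mathsf h(\psi(h))=1+(-1-\ln2)+\gamma=\gamma-\ln2$. Hence (\ref{eq:gap}) gives $\Phi(\infty,1)\le\frac12\ln2-e^{\gamma-1}/16$.

Table~\ref{tab} compares these values with the earlier results. In this limit, the key rate of \cite[Theorem~1]{Abdallah} is $\max_\tau\frac12e^{-\tau}\E[\ln(\tau/g)]^+$. The message rate of \cite[Theorem~2]{Basciftci} is $\max_\tau\E[\ln(\tau/(g_0+\dots+g_K))]^+/(2+2\tau)$, where $K$ is Poisson with mean $\tau$.

\begin{table}[ht]
\centering
\caption{Identical Rayleigh fading, one feedback bit, $P\to\infty$ (bits per real symbol)}\label{tab}
\begin{tabular}{lc}
\hline
INR \cite{Tang} & $0$\\
Repetition with maximal-ratio combining \cite{Basciftci} & $\approx0.14$\\
Keys through ARQ (keys only) \cite{Abdallah} & $\approx0.22$\\
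Secrecy capacity $\Phi(\infty,1)$ & between $0.354$ and $0.441$\\
Upper bound with transmitter CSI \cite{Gopala} & $0.5$\\
\hline
\end{tabular}
\end{table}

\section{Conclusions and Future Directions}\label{sec:concl}

The quantity $\Phi(P,q)$ is the secrecy capacity without feedback, the secret-key capacity with a forward public channel, and, in the limit of high power, the secrecy capacity with $q$ feedback bits per block. The optimal use of the feedback in the last two settings is a lossy description of the fading.

We have not determined $C_s(P,q)$ when $q>0$ and $P$ is finite. Proposition~\ref{prop:onoff} shows that a general answer must account for the cost of carrying the redundancy and the ciphertext, which $\Phi$ ignores. It would also be useful to solve the optimization over $T$ for Rayleigh fading, and to find how fast these limits can be approached under a delay constraint.

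\appendices

\section{Proof of Theorem~\ref{thm:conv}}\label{app:conv}

Let $\tilde B\sim\mathcal N(0,I_N)$ be independent of all other variables. We use two known facts.
\begin{itemize}
\item For bounded $X$ and any $S$, we have $I(X;\sqrt sX+\tilde B|S)=\frac N2\int_0^sm_S(u)\,du$, where $m_S(u)=\frac1N\E\|X-\E[X|\sqrt uX+\tilde B,S]\|^2$ \cite{GSV}.
\item If $f$ is $\lambda$-Lipschitz and $\nu$ is a law on $\mathbb R^N$, then $\int f\,d\nu-\E f(\tilde B)\le\lambda\sqrt{2D(\nu\|\mathcal N(0,I_N))}$ \cite{Talagrand}.
\end{itemize}

Conditioning on the feedback makes the gain and the noise of a block depend on the input. The following lemma controls this dependence.

\begin{lemmaA1}
For each $\epsilon>0$ there is a constant $c_1$, depending only on $\epsilon$, $P$ and the law of $h$, with the following property. Let $(h,B)$ and $(g,B')$ have their nominal laws, with $(g,B')$ independent of $(U,X,h,B)$. Suppose that $\|X\|^2\le NP$, that $V$ is a function of $U$, and that $d=I(h,B;U,X)<\infty$. Then $Y=\sqrt hX+B$ and $Z=\sqrt gX+B'$ satisfy
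\[
I(U;Y,h|V)-I(U;Z,g|V)\le N\,\Phi(P,d/\ln2)+\epsilon N+c_1\bigl(1+d+\sqrt{Nd}\bigr).
\]
\end{lemmaA1}

\subsection{Proof of Lemma~A.1}

\subsubsection{Quantizing the posterior law of the gain}
Put $\xi=(U,X)$, and fix $\eta>0$. There is a function $T$ of $\xi$, with a finite alphabet $\mathcal T$ whose size depends only on $\eta$ and the law of $h$, such that
\begin{equation}\label{eq:quant}
\E\int_0^\infty(1+\rho)\,\bigl|\Pr(h>\rho^2|\xi)-\Pr(h>\rho^2|T)\bigr|\,d\rho\le\eta .
\end{equation}
Indeed, the range $\rho>\rho_0$ contributes at most $2\int_{\rho_0}^\infty(1+\rho)\Pr(h>\rho^2)\,d\rho$, which is small for large $\rho_0$ because $\E h<\infty$. The monotone functions from $[0,\rho_0]$ to $[0,1]$ form a totally bounded set in $L^1$. Partition this set into finitely many cells of small diameter, and let $T$ name the cell containing $\rho\mapsto\Pr(h>\rho^2|\xi)$. Since $\Pr(h>\rho^2|T)$ is an average of functions in that cell, (\ref{eq:quant}) follows.

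Replacing $(U,V)$ by $((U,T),(V,T))$ leaves $d$ unchanged, and changes the left side of the lemma by at most $2\ln|\mathcal T|$. We may therefore assume that $T$ is a function of $V$. Note that $I(h;T)\le d$.

\subsubsection{Removing the dependence}
For $S\in\{U,V\}$, let
\[
L_\rho(y|S)=\int\exp\bigl(\rho\langle x',y\rangle-\tfrac12\rho^2\|x'\|^2\bigr)\,P_{X|S}(dx').
\]
This is the density of $\rho X+\tilde B$ given $S$, relative to $\mathcal N(0,I_N)$. Define
\[
\ell(\rho,z,\xi)=\ln L_\rho(\rho X+z|U)-\ln L_\rho(\rho X+z|V),\qquad\bar\ell(\rho,\xi)=\E_{\tilde B}\,\ell(\rho,\tilde B,\xi).
\]
Let $\tilde P$ be the law under which $(h,B)$ is independent of $\xi$, with the same marginals. Then
\begin{align}
I(U;Y,h|V)&=\E\,\ell(\sqrt h,B,\xi)+D(P_{Y,h|U}\|\tilde P_{Y,h|U}|P_U)-D(P_{Y,h|V}\|\tilde P_{Y,h|V}|P_V)\nonumber\\
&\le\E\,\ell(\sqrt h,B,\xi)+d,\label{eq:a1}
\end{align}
by data processing.

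The gradient of $\ln L_\rho(y|S)$ in $y$ is $\rho$ times an average of vectors of norm at most $\sqrt{NP}$. So $\ell$ is $2\rho\sqrt{NP}$-Lipschitz in $z$. Apply the transportation inequality given $(h,\xi)$, and then the Cauchy--Schwarz inequality. Since $I(B;h,\xi)\le d$, we get
\begin{equation}\label{eq:a2}
\E\,\ell(\sqrt h,B,\xi)\le\E\,\bar\ell(\sqrt h,\xi)+2\sqrt{2NPd\,\E h}.
\end{equation}

Next, the exponent in $L_\rho(\rho X+z|S)$ is $\rho^2\langle x',X\rangle+\rho\langle x',z\rangle-\frac12\rho^2\|x'\|^2$. Its derivative in $\rho$ has modulus at most $3\rho NP+\sqrt{NP}\|z\|$. Hence $|\partial_\rho\bar\ell|\le c_2N(1+\rho)$, with $c_2=6P+2\sqrt P$. Also $\bar\ell(0,\xi)=0$, so
\[
\E[\bar\ell(\sqrt h,\xi)\mid\xi]=\int_0^\infty\partial_\rho\bar\ell(\rho,\xi)\Pr(h>\rho^2|\xi)\,d\rho .
\]
By (\ref{eq:quant}), replacing $\Pr(h>\rho^2|\xi)$ by $\Pr(h>\rho^2|T)$ changes the expectation by at most $c_2N\eta$. For fixed $\rho$ we have $\E[\bar\ell(\rho,\xi)|T=t]=J_t(\rho^2)$, where
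\[
J_t(s)=I(U;\sqrt sX+\tilde B\mid V,T=t).
\]
Therefore
\begin{equation}\label{eq:a3}
\E\,\bar\ell(\sqrt h,\xi)\le\E\,J_T(h)+c_2N\eta .
\end{equation}
On Eve's side, independence gives $I(U;Z,g|V)=\E\,J_T(g)$ exactly.

\subsubsection{Reduction to intervals}
Condition on $T=t$. Then $J_t(s)=\frac N2\int_0^s(m_V-m_U)$, with $m_U\le m_V$ and $m_V(0)\le P$. Each of the two functions satisfies
\[
m(s+u)\le\frac{m(s)}{1+u\,m(s)}\qquad(u>0).
\]
To see this, split an observation at gain $s+u$ into independent observations at gains $s$ and $u$, and estimate the error left by the first linearly from the second. It follows that $\theta_S(s)=1/m_S(s)-s$ is nondecreasing, and that $1/P\le\theta_V\le\theta_U\le\infty$. Hence the set
\[
\mathcal I_\theta=\{s:\theta_V(s)\le\theta<\theta_U(s)\}
\]
is an interval for each $\theta$. Since $m_V(s)-m_U(s)=\int_{\theta_V(s)}^{\theta_U(s)}(s+\theta)^{-2}d\theta$, Fubini's theorem gives
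\begin{align*}
\E[J_t(h)|T=t]-\E\,J_t(g)&=\frac N2\int_0^\infty w_t\,(m_V-m_U)\,ds\\
&=\frac N2\int_{1/P}^\infty\int_{\mathcal I_\theta}\frac{w_t(s)}{(s+\theta)^2}\,ds\,d\theta\ \le\ \frac N2\int_{1/P}^\infty\Gamma_t(\theta)\,d\theta .
\end{align*}
The average over $t$ is at most $N\Phi(P,d/\ln2)$. Combining this with (\ref{eq:a1})--(\ref{eq:a3}), with $\eta=\epsilon/c_2$, proves the lemma.\hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:conv}}

Write $O_i=(Y_i,h_i)$, $E_i=(Z_i,g_i)$ and $S=(F^n,\Pi^n)$. Given $(O^n,S)$, the joint density of $\Omega$ and Bob's private randomness factorizes, so the two are conditionally independent. Fano's inequality therefore gives $H(W|O^n,S)\le\ln2+P_e\ln|\Wc|$. Also $H(W|\mathsf V)\le H(W|E^n,S)$.

Put $V_i=(S,O^{i-1},E_{i+1}^n)$ and $U_i=(W,V_i)$. Exchanging one block at a time,
\[
H(W|E^n,S)-H(W|O^n,S)=\sum_{i=1}^n\bigl[I(U_i;O_i|V_i)-I(U_i;E_i|V_i)\bigr].
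\]
The pair $(g_i,B_i')$ is independent of $(U_i,X_i,h_i,B_i)$, so Lemma~A.1 applies to term $i$ with $d_i=I(h_i,B_i;U_i,X_i)$.

Now $(U_i,X_i)$ is a function of $(\Omega,F^n,h^{i-1},B^{i-1})$ and of Eve's gains and noises. The latter are independent of $(\Omega,F^n,h^n,B^n)$. Hence
\[
\sum_id_i\le\sum_iI(h_i,B_i;\Omega,F^n\mid h^{i-1},B^{i-1})=I(h^n,B^n;F^n\mid\Omega)\le nq\ln2 .
\]
Sum the bounds of Lemma~A.1. The functions $\Phi(P,\cdot)$ and $\sqrt{\cdot}$ are concave and nondecreasing, so the sum is at most
\[
nN(\Phi(P,q)+\epsilon)+c_1n\bigl(1+q\ln2+\sqrt{Nq\ln2}\bigr).
\]
This proves the theorem.\hfill\IEEEQED

\section{Proofs of Lemmas~\ref{lem:code} and~\ref{lem:mono}}\label{app:lemmas}

\subsection{Proof of Lemma~\ref{lem:code}}

Since $1/\theta_0<P$, the input is replaced by $0$ with probability tending to zero. Conditioning on the indicator of this event shows that the replacement changes the conditional entropy of the $O(N)$ index bits by $o(N)$. We may thus ignore it. Given $\bar D^\sigma$, layer $k$ is then a random Gaussian code of rate $I_k(\sigma_k)+o(1)$.

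For the upper bound, let $j$ be the number of layers with $\sigma_k<s$. These are the first $j$ layers, and their bits contribute at most $N\sum_{k\le j}I_k(\sigma_k)$. After their words are subtracted, the output has variance $1+s/\theta_j$ per symbol. Given all the words, it is Gaussian with variance $1+s/\theta_L$. So the other bits contribute at most
\[
\frac N2\ln\frac{1+s/\theta_j}{1+s/\theta_L}=N\sum_{k>j}I_k(s).
\]
The total is $N\Lambda_\sigma(s)$.

For the lower bound, reveal further index bits until layer $k$ has rate $[I_k(\min\{s,\sigma_k\})-\epsilon]^+$. By the chain rule this cannot increase the mutual information. Decode the layers in order, treating the later ones as noise. Averaged over the later codebooks, layer $k$ sees a Gaussian channel of capacity $I_k(s)$. So the error probability vanishes, and Fano's inequality gives the lower bound $\Lambda_\sigma(s)-L\epsilon$ in the limit.\hfill\IEEEQED

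\subsection{Proof of Lemma~\ref{lem:mono}}

Choose a grid with $\theta_k/\theta_{k-1}\le1+\eta$ for all $k$. For $\theta\in[\theta_{k-1},\theta_k]$ we have
\[
\Bigl|\frac{\theta_k-\theta_{k-1}}{2(s+\theta)^2}-\kappa_k(s)\Bigr|\le\eta\,\kappa_k(s).
\]
Since $|w_t|\le1$, this gives
\[
\sum_k\max_{\alpha\le\beta}\int_\alpha^\beta w_t\kappa_k\ \ge\ \frac12\int_a^b\Gamma_t(\theta)\,d\theta-\frac\eta2\ln\frac ba .
\]
The maxima exist by compactness of $[0,\infty]^2$. It remains to choose the maximizers so that both endpoints are nondecreasing in $k$.

Let $\nu[x,y]=\int_x^yw_t\kappa_k$ and $\nu'[x,y]=\int_x^yw_t\kappa_{k+1}$. The ratio $r=\kappa_{k+1}/\kappa_k$ is a positive multiple of $(s+\theta_{k-1})/(s+\theta_{k+1})$, so it is positive, bounded and increasing. Moreover,
\begin{equation}\label{eq:parts}
\nu'[x,y]=r(x)\,\nu[x,y]+\int_x^y\nu[z,y]\,dr(z).
\end{equation}
Suppose that $[\alpha,\beta]$ maximizes $\nu$, with value $\nu^*\ge0$. Maximality implies $\nu[z,\beta]\ge0$ for $\alpha\le z\le\beta$, and $\nu[z,\alpha]\le0$ for $z\le\alpha$. Let $[\alpha',\beta']$ maximize $\nu'$.

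If $\beta'\le\alpha$, then (\ref{eq:parts}) gives $\nu'[\alpha',\beta']\le r(\beta')\nu^*\le r(\alpha)\nu^*\le\nu'[\alpha,\beta]$. So $[\alpha,\beta]$ also maximizes $\nu'$, and we keep it.

Now let $\beta'>\alpha$. If $\alpha'<\alpha$, then $\nu'[\alpha',\alpha]\le0$ by (\ref{eq:parts}), and we may raise $\alpha'$ to $\alpha$. If $\beta'<\beta$, then $\nu'[\beta',\beta]\ge0$ by (\ref{eq:parts}), and we may raise $\beta'$ to $\beta$. Induction on $k$ completes the proof.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:prot}}\label{app:prot}

We use the standard random coding and covering lemmas \cite{EGK} and the following two facts. In both, $\epsilon>0$ is fixed and $n_0\to\infty$.

\emph{Hashing} \cite{EGK,Renner}. Let $(U_i,S_i)$, $i\le n_0$, be independent pairs with $U_i$ in a fixed finite set, and let $H_0=\sum_iH(U_i|S_i)$. A random hash of $U^{n_0}$ of length $H_0+n_0\epsilon$, together with $S^{n_0}$, determines $U^{n_0}$ with probability $1-o(1)$. A random hash of length $H_0-l-n_0\epsilon$ is within $o(1)$ of uniform in total variation, given $S^{n_0}$, the hash function, and any side message of length $l$ chosen independently of that function. These statements are uniform in the laws of the pairs, because the variables $-\ln p(U_i|S_i)$ have bounded variance.

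\emph{Soft covering} \cite{Hayashi}. Consider a memoryless channel with finite input alphabet, and a random code with i.i.d.\ symbols whose rate exceeds the mutual information. The expected divergence of the output of a uniform codeword from the i.i.d.\ output law is $o(n_0)$.

The protocol has $J$ frames of $n_0$ blocks. Each block has its own codebooks $\Cc$, in which we include the public bits $\bar D^\mu$. Each frame has its own outer code and hash functions. For now these are independent public random variables, and all information quantities are conditioned on them.

By Lemma~\ref{lem:code}, the chain rule and bounded convergence, as $N\to\infty$,
\begin{gather*}
\tfrac1NI(M;Y|h)\to R_m,\qquad\tfrac1NI(M;Z|g)\to R_e,\qquad\tfrac1NH(U|M,Y,h,T)\to R_h,\\
\tfrac1N\bigl[H(U|V,M,Z,g,T)-H(U|V,M,Y,h,T)\bigr]\to R_k .
\end{gather*}
Fix a large $N$ for which all four are within $\epsilon$ of their limits. Below, $o(1)$ refers to $n_0\to\infty$, and the constants in $O(\epsilon)$ are absolute. Averaged over the outer code, the symbols $M_i$ of a frame will be i.i.d.\ uniform and independent of the past.

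\subsection{Feedback}

Consider the three bounded functions of $(s,t)$
\[
H(V|M,Y,h=s,T=t),\qquad H(U|V,M,Y,h=s,T=t),\qquad H(U|V,M,Z,g,T=t).
\]
Bob needs a sequence $t^{n_0}$ for which their empirical averages over $(h_i,t_i)$ are within $\epsilon$ of their means under the law of $(h,T)$. If $T$ is a function of $h$ with at most $2^{\lfloor q\rfloor}$ values, he sends it directly. Otherwise, quantize $h$ into finitely many cells on which the three functions are nearly constant. Since $I(h;T)<q\ln2$, the covering lemma supplies a list of $2^{\lfloor n_0q\rfloor}$ sequences that contains a suitable one with probability $1-o(1)$.

Bob sends the description of frame $j$ during frame $j+1$. It depends only on the gains.

\subsection{Key Generation}

Given the gains $h^{n_0}$ of frame $j$, its blocks are independent. Alice forms $U_i$ and $V_i$ from $t_i$ by (\ref{eq:UV}). She computes a hash of $V^{n_0}$ and a hash of $U^{n_0}$, with rates $O(\epsilon)$ above $H(V|M,Y,h,T)/N$ and $H(U|V,M,Y,h,T)/N$, respectively. Together they form the redundancy $\Pi_j$, of rate $R_h+O(\epsilon)$. From $\Pi_j$, $M^{n_0}$ and his observations, Bob recovers first $V^{n_0}$ and then $U^{n_0}$.

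A further hash of $U^{n_0}$ gives a key $K_j$ of rate $[R_k-O(\epsilon)]^+$. It is within $o(1)$ of uniform given
\begin{equation}\label{eq:side}
(M^{n_0},V^{n_0},\Pi_j,Z^{n_0},g^{n_0},h^{n_0}).
\end{equation}
Here the first hash is a function of $V^{n_0}$, and the second is the side message. With a forward public channel, Alice draws $M^{n_0}$ uniformly and publishes it together with $\Pi_j$. Letting $n_0\to\infty$, $J\to\infty$ and $\epsilon\to0$ proves (a), once the public randomness is fixed as described below.

\subsection{Message Transmission}

We may assume that the rate claimed in (b) or (c) is positive. The outer code of frame $j$ has i.i.d.\ uniform symbols and rate $R_m-2\epsilon$, so Bob decodes it with probability $1-o(1)$. For $j\ge3$, its index is
\[
(\Pi_{j-2},\ W_j'\oplus K_{j-2},\ W_j'',\ S_j).
\]
Here $W_j'$ and $W_j''$ are parts of the message, the key is cut to the length of $W'_j$, and $S_j$ is uniform dummy randomness that fills the remaining rate. The first two frames carry only dummy randomness.

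Let $c$ be a large absolute constant. The rate of $W_j''$ is $R''=0$ in case (b) and $R''=[R_m-R_e-c\epsilon]^+$ in case (c). The rate of $W_j'$ is
\[
R'=[\min\{R_k,\ R_m-R_h-R''\}-c\epsilon]^+ .
\]
For small $\epsilon$ these rates fit in the index, and $R'+R''$ is within $O(\epsilon)$ of the claimed rate. Bob decodes all the outer words, recovers the keys, and obtains the message with probability $1-o(1)$.

\subsection{Equivocation Calculation}

Given (\ref{eq:side}), the key $K_j$ is independent of the message and of the earlier frames. Later frames depend on the private bits of frame $j$ only through $(K_j,\Pi_j)$. We may therefore replace the keys, one at a time, by independent uniform strings. This changes the joint law of the message and Eve's view by $o(1)$ in total variation, and so changes the equivocation by $o(n_0)$.

After the replacement, the ciphertexts are uniform, and $W'=(W_j')_j$ is independent of $W''=(W_j'')_j$ and Eve's view taken together. This settles secrecy when $R''=0$.

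Suppose that $R''>0$, so that $R_h=0$. The pair formed by the ciphertext and $S_j$ is then uniform, independent of the past and of $W''$, and of rate greater than $R_e+\epsilon$. Let $\mathsf E_j$ be Eve's outputs and the gains in frame $j$. Soft covering gives $I(W_j'',\Pi_{j-2};\mathsf E_j)=o(n_0)$ for $j\ge3$. Given $(W_j'',\Pi_{j-2})$, the variable $\mathsf E_j$ is independent of the earlier $\mathsf E$'s and $\Pi$'s and of the rest of $W''$. By the chain rule,
\[
I(W'';\mathsf E^J,\Pi^J)\le\sum_jH(\Pi_j)+\sum_{j\ge3}I(W_j'',\Pi_{j-2};\mathsf E_j)\le O(\epsilon)\,Jn_0N+o(n_0).
\]

The error probability and the equivocation deficit are nonnegative averages over the public randomness. By Markov's inequality, some realization makes both at most three times their averages. Fix it. Letting $n_0\to\infty$, $J\to\infty$ and $\epsilon\to0$, with $N\to\infty$, proves (b) and (c).\hfill\IEEEQED

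\section{Proof of Proposition~\ref{prop:onoff}}\label{app:onoff}

The choice $T=h$ attains $\CSI(P)=C(P)/4$, which gives the value of $\Phi(P,1)$.

For the upper bound, consider the histories $\mathsf B_i=(Y^i,h^i,F^i)$, $\mathsf E_i=(Z^i,g^i,h^i,F^i)$ and $\mathsf J_i=(\mathsf B_i,\mathsf E_i)$. For a history $\mathsf S$, put
\[
j(\mathsf S)=\frac1{nN}\sum_iI(X_i;X_i+\tilde B\mid\mathsf S_{i-1}),
\]
and define $j(\mathsf SW)$ by conditioning on $W$ as well. This quantity is at most $C(P)$, and it cannot increase when the conditioning is enlarged.

Normalize mutual informations by $nN$ and omit vanishing terms. These include the contribution of the feedback, which is at most $q\ln2/N$. The chain rule gives
\[
I(\Omega;\mathsf B_n)=\tfrac12j(\mathsf B),\qquad I(\Omega;\mathsf E_n)=\tfrac12j(\mathsf E),\qquad\tfrac34j(\mathsf J)\le I(\Omega;\mathsf J_n)\le\tfrac34j(\mathsf J)+\varepsilon_0,
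\]
where $\varepsilon_0=\frac18\ln2$. The same relations hold given $W$. For the last one, both gains equal $1$ with probability $\frac14$, and the second observation then adds at most $\mathsf h(B'-B)-\mathsf h(B')=\frac N2\ln2$.

Let $k=j(\mathsf JW)$, and let $R$ be achievable. Reliability gives
\[
R\le I(W;\mathsf B_n)\le\tfrac12(C(P)-k),\qquad R\le I(W;\mathsf J_n)\le\tfrac34(j(\mathsf J)-k)+\varepsilon_0 .
\]
Secrecy gives
\[
\tfrac12j(\mathsf J)\le I(\Omega;\mathsf E_n)=I(\Omega;\mathsf E_n|W)\le I(\Omega;\mathsf J_n|W)\le\tfrac34k+\varepsilon_0 .
\]
Eliminating $j(\mathsf J)$ yields $R\le\frac38k+\frac52\varepsilon_0$. Since $k\le C(P)-2R$, we obtain $R\le\frac3{14}C(P)+\frac{10}7\varepsilon_0$, as claimed. This is less than $C(P)/4$ when $C(P)>5\ln2$, that is, when $P>1023$.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:high}}\label{app:high}

Take the grid of Lemma~\ref{lem:mono} on $[a,b]$, and put one more layer in front of it, running from $\theta_0\in(1/P,a)$ to $a$. Use $\mu=(\infty,\dots,\infty)$ and $\delta=(0,\infty,\dots,\infty)$. Extend the vectors $\alpha^t$ and $\beta^t$ of Lemma~\ref{lem:mono} by an initial $0$. Then $R_k$ can be made arbitrarily close to $\Phi_{a,b}(q)$, or larger, while
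\[
R_m=\frac12\,\E\ln\frac{a(1+h/\theta_0)}{a+h},\qquad R_h\le\E[\Lambda_\delta(\infty)-\Lambda_\delta(h)]=\frac12\,\E\ln\frac{b+h}{a+h}.
\]
Theorem~\ref{thm:prot}(b), with $\theta_0\downarrow1/P$, gives (\ref{eq:finite}).

If $h=0$ almost surely, both sides of (\ref{eq:limit}) vanish. Otherwise, for fixed $a$ and $b$, the second term in (\ref{eq:finite}) tends to infinity with $P$. Hence
\[
\liminf_{P\to\infty}C_s(P,q)\ge\sup_{0<a<b<\infty}\Phi_{a,b}(q)=\Phi(\infty,q).
\]
Theorem~\ref{thm:conv} gives $C_s(P,q)\le\Phi(P,q)\le\Phi(\infty,q)$, and (\ref{eq:limit}) follows.

For the rate of convergence, recall from the proof of Proposition~\ref{prop:csi} that $\E\,w_T(s)^+\le\Pr(g\le s<h)$ for every $T$. So
\[
\E\,\Gamma_T(\theta)\le\int_0^\infty\frac{\Pr(h>s)\Pr(g\le s)}{(s+\theta)^2}\,ds .
\]
The integral of the right side over $\theta\in[b,\infty)$ is at most $\E h/b$. Its integral over $(0,a]$ is at most $c_0a\,\E\ln(1+h/a)$. Thus $\CSI(\infty)<\infty$, and
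\begin{equation}\label{eq:tails}
\Phi(\infty,q)-\Phi_{a,b}(q)\le\frac{\E h}{2b}+\frac{c_0a}2\ln\Bigl(1+\frac{\E h}a\Bigr).
\end{equation}
For $b\ge1$, the second term in (\ref{eq:finite}) is at least $\frac12\ln(aP/b)-\frac12\E\ln(1+1/h)$. Choose
\[
b=\sqrt{P/\ln P},\qquad a=\frac bP\exp\bigl(2\CSI(\infty)+\E\ln(1+1/h)\bigr).
\]
For large $P$ we have $1/P<a<b$, and the second term in (\ref{eq:finite}) is at least $\CSI(\infty)\ge\Phi_{a,b}(q)$. Hence $C_s(P,q)\ge\Phi_{a,b}(q)$. The right side of (\ref{eq:tails}) is $O(\sqrt{\ln P/P})$ and does not depend on $q$.\hfill\IEEEQED

\end{document}
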